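\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Escobar invariant of three-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supremum of Escobar's Sobolev quotient over all conformal classes
of a compact orientable three-manifold. We determine its sign when the boundary
consists of spheres and tori, we prove that on hyperbolic manifolds it is negative
with square comparable to the volume, and we compute it for punctured flat, Nil
and Sol manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Yamabe's approach to canonical metrics has two steps. One first minimizes the
normalized total scalar curvature in a conformal class, and then maximizes the
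result over all conformal classes. On a closed three-manifold $(N,g)$ the first
step produces the number
$$Y(N,g):=\inf_{u\neq0}\frac{\int_N\left(|\nabla u|^2+\frac18R_gu^2\right)dv_g}
{\|u\|^2_{L^6(N)}},$$
and the second step sees the geometric decomposition of $N$. Indeed, let $N$ be
orientable and let $V(N)$ be the total volume of the hyperbolic pieces of this
decomposition. If $V(N)>0$, Perelman's work (see \cite{Pe} and
\cite[Section 93]{KL}) gives
\begin{equation}\label{perelman}
Y(N,g)\le-\tfrac34V(N)^{2/3}\quad\hbox{for every metric }g,
\end{equation}
and this bound is optimal.

For manifolds with boundary, Escobar \cite{E92} asked for conformal metrics which
are scalar-flat and have constant mean curvature on the boundary. Throughout the
paper $M$ is a compact, connected, orientable three-manifold with
$\partial M\ne\emptyset$. We denote by $H_g$ the average of the principal
curvatures, so that $H_g=1$ on the unit ball $\mathbb B^3$, and we set
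$$E_g(u):=\int_M\Big(|\nabla u|^2+\frac18R_gu^2\Big)dv_g
+\frac12\int_{\partial M}H_gu^2\,d\sigma_g .$$
Escobar's metrics are the critical points of the functional which defines the
Sobolev quotient
$$Q(M,g):=\inf\left\{\frac{E_g(u)}{\|u\|^2_{L^4(\partial M)}}\ :\
u\in H^1(M),\ u\not\equiv0\hbox{ on }\partial M\right\}.$$
This is a conformal invariant, possibly equal to $-\infty$, and
$Q(M,g)\le Q(\mathbb B^3)=\sqrt\pi$ (see \cite{Be,E88,E92}).

The first step for this problem is now well understood, in all dimensions.
\begin{itemize}
\item[$\diamond$] The existence theory goes back to Escobar \cite{E92}.
\item[$\diamond$] Compactness of the set of solutions was proved by Almaraz
\cite{Al} for nowhere umbilic boundaries in dimension $n\ge7$, and by Almaraz,
de Queiroz and Wang \cite{AQW} for $n=3$. Gong, Kim, Musso and Wei \cite{GKMW}
recently showed that, in the positive case and with the exception of the ball,
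it holds in general precisely when $n\le14$.
\item[$\diamond$] Ghimenti, Micheletti and Pistoia \cite{GMP} showed that, in
Almaraz's setting, compactness is lost when a small term
$\int_{\partial M}\gamma u^2$ with $\gamma>0$ is added to the energy.
\end{itemize}
The second step leads to the \emph{Escobar invariant}
$$\sigma(M):=\sup_gQ(M,g),$$
about which much less is known.
\begin{itemize}
\item[$\diamond$] The critical metrics of the underlying functional are
Ricci-flat with umbilic boundary (Ara\'ujo \cite{Ar}).
\item[$\diamond$] Handlebodies have the same invariant as the ball (Schwartz
\cite{Sw}).
\item[$\diamond$] The three-manifolds with positive scalar curvature and mean
convex boundary, that is, those with $\sigma(M)>0$, are classified (see Carlotto
and Li \cite{CL}).
\end{itemize}
We are not aware of any earlier example with $\sigma(M)<0$. There is reason to
doubt that the invariant sees hyperbolic geometry. Its critical metrics are flat,
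and it involves no normalization of the volume. Moreover, every $M$ carries
metrics of positive scalar curvature, so that all the negative curvature can be
pushed to the boundary. We address the following question.
{\it Which manifolds have negative Escobar invariant, and what does its size
measure?}

Let $DM$ be the double of $M$ and set $V(M):=\frac12V(DM)$. If $\partial M$
consists of spheres and tori, $V(M)$ is the total volume of the hyperbolic pieces
of $M$. Let $\chi_-$ be the sum of $|\chi(\Sigma)|$ over the components $\Sigma$
of $\partial M$ of genus at least two. Finally, let
$$\Omega:=3\arccos\tfrac13-\pi=0.5512\ldots$$
be the solid angle of the regular Euclidean tetrahedron. Our first result is a
counterpart of \eqref{perelman}.

\begin{thm}\label{thm:volume}
\begin{itemize}
\item[(i)] If $V(M)>0$, then $\sigma(M)<0$ and
\begin{equation}\label{main}
V(M)^{2/3}\le\left(2\sigma(M)^2\right)^{2/3}
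+\left(8\pi\chi_-\,\sigma(M)^2\right)^{1/3}.
\end{equation}
\item[(ii)] If $M$ has an ideal triangulation with $t$ tetrahedra, then
$\sigma(M)\ge-\sqrt{\Omega t}$.
\item[(iii)] There is a universal constant $C$ with the following property. If
$M$ is obtained from a complete hyperbolic manifold of finite volume $V$ by
truncating its cusps and removing finitely many balls (at least one, if there are
no cusps), then
$$-C\sqrt V\le\sigma(M)\le-\sqrt{V/2}.$$
\end{itemize}
\end{thm}

Next we determine the sign. Let $\mathcal K$ be the orientable $I$-bundle over the
Klein bottle. An irreducible manifold whose boundary is a non-empty union of tori
will be called a \emph{peripheral graph manifold} if all the pieces of its JSJ
decomposition are Seifert fibred, and each piece either contains a component of
the boundary or is diffeomorphic to $\mathcal K$.

\begin{thm}\label{thm:sign}
Assume that $\partial M$ consists of spheres and tori. Write $M$ as a connected
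sum of balls and of prime manifolds $M_i$ whose boundary is empty or made of tori.
Then
\begin{itemize}
\item[(i)] $\sigma(M)>0$ if and only if each $M_i$ is a spherical space form,
$S^2\times S^1$ or a solid torus;
\item[(ii)] $\sigma(M)\ge0$ if and only if each $M_i$ is a spherical space form,
$S^2\times S^1$ or a peripheral graph manifold.
\end{itemize}
\end{thm}

Part (i) is known and is included for completeness. For spherical boundaries there
is a gap around zero, and we obtain exact values.

\begin{thm}\label{thm:gap}
Let $N$ be a closed orientable three-manifold with no metric of positive scalar
curvature, and let $M$ be $N$ minus $k\ge1$ disjoint balls. Then
$$\sigma(M)\le-Q(\mathbb B^3)=-\sqrt\pi .$$
Equality holds if $N$ is a flat, Nil or Sol manifold, or the connected sum of such
a manifold with one of positive scalar curvature.
\end{thm}

\begin{rem}
The constant in Theorem \ref{thm:volume} is close to optimal. If $M$ is made of
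$t$ regular ideal hyperbolic tetrahedra, then $V(M)=t\cdot1.0149\ldots$, and
(i) and (ii) give
$$\tfrac12V(M)\le\sigma(M)^2\le0.544\,V(M).$$
For instance, the exterior of the figure-eight knot has
$-1.051<\sigma(M)<-1.007$.

Inequality \eqref{main} also gives a linear bound when $M$ is hyperbolic with
totally geodesic boundary. In this case $2\pi\chi_-\le3.43\,V(M)$ by Miyamoto's
theorem \cite{My}, and it follows that $\sigma(M)\le-\sqrt{V(M)/26}$.
\end{rem}

\begin{rem}
By Theorem \ref{thm:sign}, the Escobar invariant of the exterior of a knot in
$S^3$ is positive for the unknot, zero for the non-trivial torus knots, and
negative for all other knots. Indeed, only one JSJ piece meets the boundary, and
$\mathcal K$ does not embed in $S^3$. Thus iterated torus knots with non-trivial
JSJ decomposition have negative invariant although $V(M)=0$. This has no analogue
for closed three-manifolds, where the supremum of $Y$ is negative only if $V>0$.
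\end{rem}

\begin{rem}
The results can be read without reference to conformal classes (see Lemma
\ref{lem:willmore}). If $\partial M$ consists of spheres and tori, every metric
with $R_g\ge0$ satisfies
$$\int_{\partial M}(H_g)_-^2\,d\sigma_g\ge2V(M),$$
and in the setting of Theorem \ref{thm:gap} this integral is at least $4\pi$. The
same threshold $4\pi$ appears in the positive mass theorems of Herzlich \cite{Hz}
and of Huisken and Ilmanen \cite{HI}. In the language of \cite{GMP}, a negative
$\sigma(M)$ measures how large a linear perturbation has to be: $|\sigma(M)|$ is
the infimum of $\|\gamma\|_{L^2(\partial M)}$ over all pairs $(g,\gamma)$ for which
$E_g(u)+\int_{\partial M}\gamma u^2$ is non-negative.
\end{rem}

\begin{rem}
The estimates from above come from a conformal gluing. We uniformize $\partial M$
and attach a model piece whose trace inequality absorbs the negative part of
$E_g$. This uses that $\partial M$ is a surface, and we prove nothing in higher
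dimensions. The idea of combining a double with \eqref{perelman} is due to Agol,
Storm and Thurston \cite{AST}, who used it for minimal boundaries. The test metrics
in Theorem \ref{thm:volume} are smoothings of the ball packing metrics of Cooper
and Rivin \cite{CR}.

Two problems in dimension three remain open. We do not compute $\sigma(M)$ exactly
for any hyperbolic manifold, and we do not decide its sign when $\chi_->0$ and
$V(M)=0$.
\end{rem}

Section \ref{uno} collects the variational tools. Section \ref{due} contains the
estimates from above and Section \ref{tre} the construction of test metrics. The
theorems are proved in Section \ref{quattro}. The gluing lemma is proved in the
Appendix.

\section{Variational framework and preliminaries}\label{uno}

We write $\|\cdot\|_{p,S}$ for the norm of $L^p(S)$. Recall that
$E_{\varphi^4g}(u)=E_g(\varphi u)$, and that the same rule holds for the $L^6$ norm
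on an open set and for the $L^4$ norm on a surface. Hence inequalities involving
only these quantities are conformally invariant. H\"older's inequality gives
\begin{equation}\label{holder}
\int_{\partial M}Wu^2\,d\sigma_g\le\|W\|_{2,\partial M}\|u\|^2_{4,\partial M}.
\end{equation}

A closed orientable three-manifold has a metric of positive scalar curvature if and
only if it is a connected sum of spherical space forms and copies of
$S^2\times S^1$ \cite{GL,Pe,SY}. In particular it has no aspherical summand, and
its fundamental group does not contain $\mathbb Z^2$.

Let
$$w(M):=\inf\Big\{\int_{\partial M}(H_g)_-^2\,d\sigma_g\ :\ R_g>0\Big\}.$$

\begin{lem}\label{lem:willmore}
We have $\min\{\sigma(M),0\}=-\frac12\sqrt{w(M)}$. Moreover, $\sigma(M)>0$ if and
only if there is a metric with $R_g>0$ and $H_g>0$.
\end{lem}

\begin{proof}
If $R_g\ge0$, then $Q(M,g)\ge-\frac12\|(H_g)_-\|_{2,\partial M}$ by
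\eqref{holder}. If $R_g>0$ and $H_g>0$, then $E_g$ is coercive and $Q(M,g)>0$.

Conversely, if $Q(M,g)>0$, the first eigenfunction of $E_g$ with respect to
$\int_{\partial M}u^2$ gives a conformal metric with $R=0$ and $H>0$. If
$-\infty<Q(M,g)\le0$, the infimum is achieved \cite{E92}. We then get a conformal
metric with $R=0$ and constant $H$ such that
$Q(M,g)=-\frac12\|H\|_{2,\partial M}$. In both cases multiply the new metric by
$(1+\tau\psi)^4$, where $-\Delta\psi=1$ in $M$ and $\psi=0$ on $\partial M$. For
small $\tau>0$ this makes $R$ positive and changes $H$ by $O(\tau)$.
\end{proof}

Metrics lift to covers. Also, interior connected sums preserve $R>0$ and do not
change the metric near the boundary \cite{GL,SY}. Therefore
\begin{equation}\label{w}
w(M')\le d\,w(M),\qquad w(M_1\#M_2)\le w(M_1)+w(M_2),
\end{equation}
where $M'\to M$ is a cover of degree $d$. Here $M_2$ may also be a closed manifold
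of positive scalar curvature, in which case we set $w(M_2)=0$.

We now describe conformal gluing. Let $X$ be a compact connected manifold obtained
from compact Riemannian three-manifolds $(X_i,g_i)$ by identifying some pairs of
boundary components through conformal diffeomorphisms. If an identification is not
an isometry, we make it one by a conformal change supported near one of the two
components. Then we set
$$E(u):=\sum_iE_{g_i}(u|_{X_i}),\qquad u\in H^1(X).$$
Note that $E$ contains the mean curvature terms of both sides of each gluing
surface.

\begin{lem}\label{lem:glue}
Let $q,\lambda\ge0$ and $c>0$.
\begin{itemize}
\item[(i)] If $\partial X\neq\emptyset$ and $E(u)\ge-q\|u\|^2_{4,\partial X}$ for
all $u$, then $\sigma(X)\ge-q$.
\item[(ii)] If $X$ is closed and $E(u)\ge-\lambda\|u\|^2_{6,X}$ for all $u$, then
$\sup_gY(X,g)\ge-\lambda$.
\item[(iii)] If $X$ is closed and $E(u)\ge c\|u\|^2_{4,S}$ for all $u$, where $S$
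is a non-empty union of gluing surfaces, then $X$ has a metric of positive scalar
curvature.
\end{itemize}
\end{lem}

We defer the proof to the Appendix.

\section{The estimates from above}\label{due}

The first model piece is a collar. The point of the following lemma is that the
constant does not depend on the conformal structure of the surface.

\begin{lem}\label{lem:collar}
Let $\Sigma$ be a closed surface whose components have constant curvature $1$, $0$
or $-1$. Let $A$ be the area of the components of curvature $-1$. Given $q>0$ and
$\eta>0$, set
$$\lambda:=\tfrac34\left[(2q^2)^{2/3}+(4q^2A)^{1/3}\right].$$
There is a product collar $(\mathcal C,h)$ over $\Sigma=\Sigma\times\{0\}$ such
that
$$E_h(u)+(\lambda+\eta)\|u\|^2_{6,\mathcal C}\ge q\|u\|^2_{4,\Sigma}
\quad\hbox{for all }u\in H^1(\mathcal C).$$
\end{lem}

\begin{proof}
Give the collar thickness $\varepsilon$ over the hyperbolic components and
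thickness $L$ over the others. Denote the thickness by $\ell(x)$. For $x\in\Sigma$,
$$u^4(x,0)\le4\int_0^{\ell}|u|^3|\partial_tu|\,dt+\frac1\ell\int_0^\ell u^4\,dt.$$
Put $s=\|u\|_{6,\mathcal C}$ and $y=\|\nabla u\|_{2,\mathcal C}$. Integrating over
$\Sigma$ and using H\"older's inequality, we get
$$\|u\|^4_{4,\Sigma}\le4s^3y+\Big(\int_{\mathcal C}\ell^{-3}\Big)^{1/3}s^4,
\qquad\int_{\mathcal C}\ell^{-3}=A\varepsilon^{-2}+O(L^{-2}).$$
Therefore, as $L\to\infty$,
$$q\|u\|^2_{4,\Sigma}\le2qs^{3/2}y^{1/2}
+\left(qA^{1/6}\varepsilon^{-1/3}+o(1)\right)s^2.$$
By the arithmetic-geometric mean inequality,
$$2qs^{3/2}y^{1/2}\le y^2+3(q/2)^{4/3}s^2=y^2+\tfrac34(2q^2)^{2/3}s^2.$$
The boundary of $\mathcal C$ is totally geodesic. The scalar curvature is $-2$ on a
set of volume $\varepsilon A$ and is non-negative elsewhere. Hence
$y^2\le E_h(u)+\frac14(\varepsilon A)^{2/3}s^2$. If $A>0$, we choose
$\varepsilon=2qA^{-1/2}$, so that
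$$qA^{1/6}\varepsilon^{-1/3}+\tfrac14(\varepsilon A)^{2/3}=\tfrac34(4q^2A)^{1/3}.$$
If $A=0$, these terms are absent. It remains to take $L$ large.
\end{proof}

\begin{prop}\label{prop:volume}
If $q>0$ and $Q(M,g)\ge-q$ for some $g$, then
$$V(M)^{2/3}\le(2q^2)^{2/3}+(8\pi\chi_-q^2)^{1/3}.$$
\end{prop}

\begin{proof}
We may assume $V(M)>0$. By uniformization, $\partial M$ is conformal to a surface
$\Sigma$ as in Lemma \ref{lem:collar}, with $A=2\pi\chi_-$. Glue the collar
$\mathcal C$ to $M$, and double the result along the free end of $\mathcal C$. We
obtain $DM$, divided into two copies of $M$ and two copies
$\mathcal C,\mathcal C'$ of the collar. Each copy of $M$ contributes at least
$-q\|u\|^2_{4,\Sigma}$ to $E(u)$, where $\Sigma$ is its boundary. So Lemma
\ref{lem:collar} gives
$$E(u)\ge-(\lambda+\eta)\left(\|u\|^2_{6,\mathcal C}+\|u\|^2_{6,\mathcal C'}\right)
\ge-2^{2/3}(\lambda+\eta)\|u\|^2_{6,DM}.$$
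By Lemma \ref{lem:glue}(ii) and \eqref{perelman},
$$\tfrac34\left(2V(M)\right)^{2/3}\le2^{2/3}(\lambda+\eta).$$
The claim follows as $\eta\to0$.
\end{proof}

The second model piece is a flat solid torus.

\begin{lem}\label{lem:torus}
For every conformal torus $T$ and every slope on $T$, there is a flat solid torus
with $H>0$, whose boundary is conformal to $T$ and whose meridian is the given
slope. If the slope is that of a shortest closed geodesic of the flat metric of
$T$, the Sobolev quotient of this solid torus is at least a universal constant
$c_0\in(0,\sqrt\pi\,]$.
\end{lem}

\begin{proof}
Write $T=\mathbb R^2/\Lambda$, where $\Lambda$ is generated by $(2\pi,0)$, which
represents the slope, and by $(\theta,L)$ with $L>0$. Let $D$ be the unit disk.
The required manifold is the quotient of $D\times\mathbb R$ by the screw motion of
angle $\theta$ and length $L$. It has $H=\frac12$, so its energy is
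$\int|\nabla u|^2+\frac14\int_Tu^2$.

If $(2\pi,0)$ is a shortest vector of $\Lambda$, then $L\ge\sqrt3\,\pi$. We can
then cut the solid torus into cylinders $D\times I_j$ with $1\le|I_j|\le2$. On
these cylinders the trace inequality
$$c_0\|u\|^2_{4,\partial D\times I_j}\le\int_{D\times I_j}|\nabla u|^2
+\frac14\int_{\partial D\times I_j}u^2$$
holds with a uniform constant. We sum over $j$ and use
$\|u\|^2_{4,T}\le\sum_j\|u\|^2_{4,\partial D\times I_j}$.
\end{proof}

If $\partial M$ consists of spheres and tori, a \emph{filling} of $M$ is a closed
manifold obtained by attaching balls and solid tori to $\partial M$.

\begin{prop}\label{prop:fill}
Assume that $\partial M$ consists of spheres and tori and that $\sigma(M)>-c_0$.
Then some filling of $M$ has a metric of positive scalar curvature. If $\partial M$
consists of spheres, the same holds under the assumption $\sigma(M)>-\sqrt\pi$.
\end{prop}

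\begin{proof}
Let $c=c_0$ in the first case and $c=\sqrt\pi$ in the second. Choose $g$ with
$Q(M,g)>-c$. By uniformization, we can glue conformally a Euclidean ball to each
sphere, and the solid torus of Lemma \ref{lem:torus} with the shortest meridian to
each torus. If $\Sigma_j$ are the components of $\partial M$, then
$$E(u)\ge Q(M,g)\|u\|^2_{4,\partial M}+c\sum_j\|u\|^2_{4,\Sigma_j}
\ge\left(Q(M,g)+c\right)\|u\|^2_{4,\partial M}.$$
We conclude by Lemma \ref{lem:glue}(iii).
\end{proof}

\section{The test metrics}\label{tre}

We start with ball packings. An ideal triangulation of $M_0$ is a gluing of
tetrahedra along their faces which gives $M_0$ after small open neighbourhoods of
the vertices are removed. Thus its vertices correspond to the components of
$\partial M_0$.

\begin{prop}\label{prop:packing}
Let $M_0$ have an ideal triangulation with $t$ tetrahedra.
\begin{itemize}
\item[(i)] We have $\sigma(M_0)\ge-\sqrt{\Omega t}$.
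\item[(ii)] Let $M$ be obtained by attaching solid tori to some torus components
of $\partial M_0$. Assume that no edge has both ends at the filled components.
Then $\sigma(M)\ge-\frac12\sqrt{\pi t}$.
\end{itemize}
\end{prop}

\begin{proof}
We prove both statements together, with $M=M_0$ in case (i). Call a vertex
\emph{free} if its boundary component is not filled. Each tetrahedron has three or
four free vertices.

If it has four, we realize it as a regular Euclidean tetrahedron of edge $2$. If it
has three, we realize it as a right prism of height $1$ over an equilateral
triangle of side $2$. The free vertices are the vertices of the top face, and the
bottom face lies in the filled torus. These polyhedra are glued by isometries
according to the triangulation. The sum $\Theta$ of the solid angles at the free
vertices receives $4\Omega$ from each tetrahedron and $\pi>4\Omega$ from each
prism.

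For small $s>0$, remove the balls of radius $\rho=1-s^2$ centred at the free
vertices. We obtain $M_0$ with a flat metric. The filled tori are totally geodesic.
The rest of the boundary, which is $\partial M$, has $H=-1/\rho$ and area
$\Theta\rho^2$. The metric is singular only along the short segments which remain
of the edges issuing from the free vertices.

Near such a segment the metric is $dr^2+\beta^2r^2d\theta^2+dz^2$, where
$2\pi\beta$ is the cone angle. Set $\zeta(r)=1-\sqrt{\rho^2-r^2}$. The manifold is
given by $|z|\le\zeta(r)$ if the edge joins two free vertices, and by
$0\le z\le\zeta(r)$ if it is a vertical edge of the prisms. Fix a smooth function
$f_1$, positive for $r>0$, with $f_1(r)=r$ near $0$ and $f_1(r)=\beta r$ for
$r\ge1$. Replace $\beta r$ by $f(r)=sf_1(r/s)$. This gives a smooth metric $g_s$ on
$M_0$, which differs from the previous one only in the cylinders $\{r\le s\}$.

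In these cylinders, with constants independent of $s$,
$$|R|=2|f''/f|\le Cs^{-2},\qquad|f'/f|\le C/r,$$
$$\zeta\le3s^2,\qquad|\zeta'|\le Cr,\qquad|\zeta''|\le C.$$
Hence the caps $|z|=\zeta(r)$ have area $O(s^2)$ and
$|H|\le|\zeta''|+|\zeta'f'/f|\le C$. The filled tori $\{z=0\}$ are still totally
geodesic.

Every segment parallel to the $z$ axis in a cylinder has length at most $6s^2$ and
has an endpoint on a cap. If $u_0$ is the value of $u$ at this endpoint, then
$$\int u^2dz\le Cs^2u_0^2+Cs^4\int(\partial_zu)^2dz.$$
Consequently
$$\int_{M_0}|R|u^2\le C\int_{\rm caps}u^2+Cs^2\int_{M_0}|\nabla u|^2.$$
For small $s$ it follows that $E_{g_s}(u)\ge-\int_{\partial M}Wu^2$, where
$W=1/(2\rho)$ outside the caps and $0\le W\le C$ on the caps. Thus
$\|W\|_{2,\partial M}\to\frac12\sqrt\Theta$ as $s\to0$.

Finally, glue to each filled torus the flat solid torus of Lemma \ref{lem:torus}
with the required meridian. Its energy is non-negative. By \eqref{holder} and Lemma
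\ref{lem:glue}(i), $\sigma(M)\ge-\frac12\sqrt\Theta$. Here $\Theta=4\Omega t$ in
case (i) and $\Theta\le\pi t$ in case (ii).
\end{proof}

The next piece changes the conformal class of a torus at an arbitrarily small cost.

\begin{lem}\label{lem:cone}
Let $\gamma_0$ and $\gamma_1$ be translation invariant metrics on a torus $T$ which
are not proportional, and let $\eta>0$. There is a flat metric on $T\times[0,1]$
such that $T\times\{0\}$ has metric $\gamma_0$ and $H=-\eta$, while $T\times\{1\}$
has a metric proportional to $\gamma_1$ and $H>0$.
\end{lem}

\begin{proof}
After scaling $\gamma_1$, there are linear coordinates in which
$\gamma_0=dx^2+dy^2$ and $\gamma_1=b^2dx^2+dy^2$ with $b>1$. Take
$dr^2+(r/r_0)^2dx^2+dy^2$ for $r_0\le r\le br_0$, where $r_0=1/(2\eta)$.
\end{proof}

We call this piece a \emph{cone}. In what follows the identifications of tori are
isotoped to linear maps, and the cone is omitted when the two conformal classes
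already agree. We fix once and for all a flat metric on $\mathcal K$ with totally
geodesic boundary.

\begin{prop}\label{prop:graph}
If $M$ is a peripheral graph manifold, then $\sigma(M)\ge0$.
\end{prop}

\begin{proof}
Consider a JSJ piece which meets $\partial M$. Cut off a fibred solid torus around
each singular fibre, and a copy of $\mathcal K$ over each cross-cap of the base.
What remains is a \emph{block} $F\times S^1$, where $F$ is an orientable surface
with a distinguished boundary circle $C_0$ such that
$C_0\times S^1\subset\partial M$. Thus $M$ is a union of blocks, solid tori and
copies of $\mathcal K$, and each gluing torus has a block on at least one side.

The surface $F$ has a flat metric whose geodesic curvature is positive on
$\partial F\setminus C_0$. Indeed, start from any metric, with Gauss curvature $K$
and geodesic curvature $k$, and multiply it by $e^{2\varphi}$, where
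$$\Delta\varphi=K\hbox{ in }F,\qquad\varphi=0\hbox{ on }C_0,\qquad
\partial_\nu\varphi=1-k\hbox{ on }\partial F\setminus C_0.$$
Give $F\times S^1$ the product metric in which $S^1$ has length $\varepsilon$. It is
flat, $\int_{C_0\times S^1}H^2=O(\varepsilon)$, and on the other boundary tori
$H\ge\eta$ for some $\eta>0$.

At each gluing torus we choose one adjacent block. If the piece on the other side
is a block or a copy of $\mathcal K$, we attach isometrically to the chosen block
a cone with this $\eta$, whose outer end is conformal to the boundary of that
piece. If it is a solid torus, we use the metric of Lemma \ref{lem:torus}. Then we
glue conformally.

All the pieces are flat. At the inner end of a cone the two mean curvatures have
non-negative sum. All the remaining boundary terms are non-negative, except those
on the tori $C_0\times S^1$. By \eqref{holder},
$$E(u)\ge-C\sqrt\varepsilon\,\|u\|^2_{4,\partial M}.$$
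We apply Lemma \ref{lem:glue}(i) and let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:solv}
If $N$ is a closed orientable flat, Nil or Sol manifold and $M$ is $N$ minus a
ball, then $\sigma(M)\ge-\sqrt\pi$.
\end{prop}

\begin{proof}
If $N$ is flat, remove a small round ball. Then $R=0$ and
$\int_{\partial M}H^2=4\pi$, so the claim follows from \eqref{holder}.

If $N$ is a Sol manifold, it is a torus bundle over the circle or a union of two
copies of $\mathcal K$ \cite{Sc}. Let $P$ be the flat manifold
$(\mathbb R^2/3\mathbb Z^2)\times[0,3]$ with a unit ball removed from its interior.
In the first case, attach a cone to one end of $P$ and glue its outer end
conformally to the other end of $P$ according to the monodromy. In the second case,
attach a cone to each end and close it with a copy of $\mathcal K$. In both cases
we obtain $M$, and
$$E(u)\ge\int_P|\nabla u|^2-\frac12\int_{\partial M}u^2
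-\frac\eta2\int_{\rm ends}u^2.$$
On the fixed manifold $P$ we have
$\int_{\rm ends}u^2\le C\big(\int_P|\nabla u|^2+\int_{\partial M}u^2\big)$. For
small $\eta$ it follows that
$$E(u)\ge-\left(\tfrac12+C\eta\right)\int_{\partial M}u^2
\ge-(1+2C\eta)\sqrt\pi\,\|u\|^2_{4,\partial M}.$$
We apply Lemma \ref{lem:glue}(i) and let $\eta\to0$.

If $N$ is a Nil manifold, it carries the locally homogeneous metrics
$$g_L=L^2(dx^2+dy^2)+\left(dz-\tfrac12(x\,dy-y\,dx)\right)^2.$$
As $L\to\infty$, the curvature is $O(L^{-4})$, the volume is $O(L^2)$ and the
diameter is $O(L)$. The injectivity radius is bounded below. Indeed, a short
geodesic loop has a power of order at most $6$ which is a non-zero multiple of the
regular fibre, and the length of this fibre does not depend on $L$.

Remove a geodesic ball of small fixed radius $r$. Then $H=-1/r+o(1)$ and
$\partial M$ has area $4\pi r^2+o(1)$. We can cover $M$ by $O(L^2)$ cells of unit
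size on which the Poincar\'e inequality holds uniformly, in such a way that each
cell is joined to $\partial M$ by a chain of $O(L)$ overlapping cells. Comparing
the averages of $u$ along a chain, we see that the integral of $u^2$ on each cell
is at most $C\big(L\int_M|\nabla u|^2+\int_{\partial M}u^2\big)$. Hence
$$\int_M|R|u^2\le CL^{-4}\cdot L^3\Big(\int_M|\nabla u|^2
+\int_{\partial M}u^2\Big).$$
Thus $E_{g_L}(u)\ge-\big(\frac1{2r}+o(1)\big)\int_{\partial M}u^2$, and
$Q(M,g_L)\ge-\sqrt\pi-o(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm:volume}, \ref{thm:sign} and \ref{thm:gap}}
\label{quattro}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Part (ii) is Proposition \ref{prop:packing}(i). Since every $M$ has an ideal
triangulation, $\sigma(M)$ is finite. Proposition \ref{prop:volume} applies to
every $q>\max\{0,-\sigma(M)\}$, and letting $q$ decrease to this value we get (i).
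The upper bound in (iii) is the case $\chi_-=0$ of (i).

We prove the lower bound in (iii). Removing a ball amounts to a connected sum with
$\mathbb B^3$. So by \eqref{w} and Lemma \ref{lem:willmore} we may assume that no
ball is removed in the cusped case, and exactly one in the closed case.

We use the theorem of J{\o}rgensen and Thurston, proved in detail in \cite{KR}.
It states that, for a universal constant $K$, one can truncate the cusps and drill
out some closed geodesics so as to obtain a compact connected manifold $P$ which is
triangulated by $t_0\le KV$ tetrahedra. Add a cone over each component of
$\partial P$. The resulting complex has at most $5t_0$ tetrahedra. Its vertices are
the cone points and the vertices of $P$. There are at most $4t_0$ of the latter,
and their links are spheres. We call a vertex \emph{filled} if it is the cone point
of a drilled geodesic. No edge joins two filled vertices.

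We now eliminate the superfluous vertices by a standard move \cite{We}. Suppose
that an edge of a triangular face joins two distinct vertices, one of which has
spherical link. One can insert into this face a pillow with a pre-drilled tube,
made of two tetrahedra. This merges the two vertices, creates no new vertex, and
does not change the manifold obtained by capping all the spherical links with
balls.

Apply this move along a spanning tree of the $1$-skeleton of $P$, using faces of
$P$. If there are cusps, apply it once more along an edge which joins $P$ to the
cone point of a cusp. None of the faces used contains a filled vertex, so it is
still true that no edge joins two filled vertices. We obtain an ideal triangulation
of $P$ in the cusped case, and of $P$ minus a ball in the closed case. It has at
most $5t_0+8t_0$ tetrahedra, and $M$ is recovered by attaching solid tori at the
filled vertices. Proposition \ref{prop:packing}(ii) gives
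$\sigma(M)\ge-\frac12\sqrt{13\pi KV}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(i) If $\sigma(M)>0$, then $DM$ has a metric of positive scalar curvature by Lemma
\ref{lem:glue}(iii). Each closed $M_i$ is a summand of $DM$, so it is a spherical
space form or $S^2\times S^1$. If $M_i$ has boundary and is not a solid torus, then
$DM_i$ is an aspherical summand of $DM$, which is impossible. Conversely, the
manifolds listed in (i) and the ball have metrics with $R>0$ and $H>0$, and so does
their connected sum. We conclude by Lemma \ref{lem:willmore}.

(ii) If the summands are as stated, then $w(M)=0$ by Proposition \ref{prop:graph}
and \eqref{w}. Hence $\sigma(M)\ge0$.

Conversely, assume $\sigma(M)\ge0$. By \eqref{w}, every finite cover of $M$ has
non-negative invariant. So Proposition \ref{prop:fill} shows that
\begin{equation}\label{covers}
\hbox{every finite cover of $M$ has a filling with positive scalar curvature.}
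\end{equation}
A closed $M_i$ is a summand of every filling of $M$. It is therefore a spherical
space form or $S^2\times S^1$. By Theorem \ref{thm:volume} we have $V(M)=0$, so the
JSJ pieces of the other $M_i$ are all Seifert fibred. Suppose, by contradiction,
that one of these $M_i$ has a piece $S\ne\mathcal K$ which does not meet
$\partial M_i$.

There is a finite cover $M_i'\to M_i$ in which each component lying over a piece
$\mathcal K$ is $T^2\times I$, and each component lying over another piece is a
product $F\times S^1$, with $F$ orientable of positive genus (see \cite{Hm,LW}). We
regard the components $T^2\times I$ as collars of gluing tori, and we call the
products $F\times S^1$ blocks. By minimality of the JSJ decomposition, the fibres
on the two sides of each gluing torus have different slopes. This is also true
across a collar. Indeed, the deck involution of $T^2\times I\to\mathcal K$ preserves
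only two slopes, namely the fibres of the two Seifert fibrations of $\mathcal K$.

Since $\pi_1(M)$ retracts onto $\pi_1(M_i)$, some finite cover of $M$ has $M_i'$ as
a connected summand. By \eqref{covers}, some filling $\widehat M$ of $M_i'$ has a
metric of positive scalar curvature. We say that a block \emph{collapses} if one of
its tori in $\partial M_i'$ is filled along the fibre. The blocks lying over $S$ do
not meet $\partial M_i'$, so they do not collapse.

Filling one boundary torus of $F\times S^1$ along the fibre gives a connected sum
of copies of $S^2\times S^1$ and of solid tori. There is one solid torus for each
remaining boundary torus, and its meridian is the fibre \cite{Hl}. Cut $\widehat M$
along the spheres of these connected sums, for all the collapsing blocks, and cap
them with balls. The effect on a non-collapsing block is that some of its boundary
tori are filled, always along slopes different from its own fibre. So it becomes a
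Seifert manifold whose base has positive genus, and its boundary, if any, is
incompressible.

It follows that $\widehat M$ has a summand which is a non-empty union of such
Seifert manifolds, glued along their boundaries. The vertical torus over a
non-separating curve of one of the bases is incompressible in this summand. Thus
$\pi_1(\widehat M)$ contains $\mathbb Z^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The only filling of $M$ is $N$, so $\sigma(M)\le-\sqrt\pi$ by Proposition
\ref{prop:fill}. Now let $N=N_0\#N_1$, where $N_0$ is flat, Nil or Sol and $N_1$ has
positive scalar curvature (possibly $N_1=S^3$). Then $M$ is the connected sum of
$N_0$ minus a ball, of $N_1$, and of $k-1$ balls. Proposition \ref{prop:solv},
Lemma \ref{lem:willmore} and \eqref{w} give $w(M)\le4\pi$, that is,
$\sigma(M)\ge-\sqrt\pi$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
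We first smooth the metric, following Miao \cite{Mi}. In Fermi coordinates around a
gluing surface the metric is $g=dt^2+\gamma_t$, where $\gamma_t$ is continuous in
$t$ and smooth on each side of $t=0$. Write $\gamma_t=\beta_t+|t|b$, where $b$ is
half the jump of $\partial_t\gamma$ and $\beta$ is of class $C^{1,1}$. If $H_+$ and
$H_-$ are the mean curvatures of the two sides, each computed with its own outward
normal, then ${\rm tr}_{\gamma_0}b=-2(H_++H_-)$.

Let $\rho_\delta$ be an even mollifier supported in $(-\delta,\delta)$. Replace
$|t|$ by $\rho_\delta*|t|$. Replace $\beta$ by a smooth family which equals $\beta$
for $|t|\ge\delta$, is bounded in $C^2$, and converges to $\beta$ uniformly. We get
smooth metrics $g_\delta$ which converge uniformly to $g$ and equal $g$ for
$|t|\ge\delta$.

For a metric $dt^2+\gamma_t$, the scalar curvature equals
$R_{\gamma_t}-{\rm tr}_{\gamma_t}\partial_t^2\gamma$ plus terms which are quadratic
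in $\partial_t\gamma$. Hence
$$\tfrac18R_{g_\delta}=\tfrac12(H_++H_-)\rho_\delta(t)+O(1)
\quad\hbox{for }|t|<\delta.$$
Moreover, by H\"older's and Sobolev's inequalities,
$$\int_{|t|<\delta}u^2\le C\delta^{2/3}\|u\|^2_{H^1},$$
$$\Big|\int\rho_\delta(t)\left(u^2(x,t)-u^2(x,0)\right)dx\,dt\Big|
\le2\int_{|t|<\delta}|u||\partial_tu|\le C\delta^{1/3}\|u\|^2_{H^1}.$$
We conclude that, as $\delta\to0$,
\begin{equation}\label{smooth}
|E_{g_\delta}(u)-E(u)|\le o(1)\|u\|^2_{H^1}\quad\hbox{for all }u\in H^1(X).
\end{equation}

The form $E$ is the Dirichlet energy plus a compact form. Therefore
$\|u\|^2_{H^1}\le C\left(E(u)+C\|u\|^2_{6,X}\right)$, and (ii) follows from
\eqref{smooth}.

To prove (i) and (iii), set $S=\partial X$ in the first case and $q=0$ in the
second. In both cases $E(u)\ge-q\|u\|^2_{4,S}$. We claim that
\begin{equation}\label{coercive}
\|u\|^2_{H^1}\le C\left(E(u)+(q+1)\|u\|^2_{4,S}\right).
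\end{equation}
If not, there are $u_m$ with $\|u_m\|_{H^1}=1$ for which the expression in
parentheses tends to zero. Then $\|u_m\|_{4,S}\to0$ and $E(u_m)\to0$. A weak limit
$u$ is non-zero, vanishes on $S$ and satisfies $E(u)\le0$.

Put $v=|u|$. For all $\varphi\in H^1(X)$ and $\tau\in\mathbb R$ we have
$E(v+\tau\varphi)\ge-q\tau^2\|\varphi\|^2_{4,S}$. It follows that $E(v,\varphi)=0$
for all $\varphi$. So $v$ is a non-negative solution of $-\Delta v+\frac18Rv=0$ in
each piece.

Let $\Sigma$ be a gluing surface or a component of $\partial X$ on which $v=0$. The
equation $E(v,\cdot)=0$ says that the outward normal derivatives of $v$ on the
sides of $\Sigma$ add up to zero. Each of them is non-positive, so each vanishes.
By Hopf's lemma, $v=0$ in the pieces adjacent to $\Sigma$. Starting from $S$ and
using that $X$ is connected, we get $v=0$. This contradiction proves
\eqref{coercive}.

In case (i), \eqref{smooth} and \eqref{coercive} give
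$E_{g_\delta}(u)\ge-(q+o(1))\|u\|^2_{4,\partial X}$. In case (iii) they show that
$E_{g_\delta}$ is coercive for small $\delta$. Its first eigenfunction then gives a
conformal metric of positive scalar curvature.
\end{proof}

\end{document}
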